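\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{defin}{Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{oss}[defin]{Remark}
\newtheorem{ex}[defin]{Example}
\newcommand{\dimo}{\noindent{\sc proof: }}
\newcommand{\eproof}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\cD}{\mathcal D}
\newcommand{\bk}{\boldsymbol k}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\med}{med}

\title{Anonymous, non-manipulable social choice\\ beyond two alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ voters with weak orderings over a finite set of alternatives. We give a unique representation, by majority quotas, of every anonymous, non-manipulable social choice function on every domain that includes the single-peaked linear orderings of a line or of a tree. The other preferences in the domain are arbitrary, and the function need not be onto or depend only on top alternatives. The case of two alternatives is the theorem of Basile, Rao and Bhaskara Rao. For weakly single-peaked preferences we obtain a median formula with interlacing phantom voters. The binary count $2^{n+1}$ extends to an exact formula for single-peaked voters who may abstain, and to a sharp logarithmic asymptotic formula on the universal domain.
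\end{abstract}

\section{Introduction}

The Gibbard--Satterthwaite Theorem (\cite{G}, \cite{S}) leaves two classical ways of reconciling anonymity with non-manipulability. One is to choose between two alternatives only. With strict preferences, this leads to the {\bf quota majority methods}. The other is to assume that preferences are single-peaked. This leads to Moulin's medians with phantom voters \cite{M80} and to their analogues on trees (\cite{SV}, \cite{NP}).

Both problems become harder when voters may be indifferent. The first has been solved. After Lahiri and Pramanik \cite{LP}, Basile, Rao and Bhaskara Rao \cite[Theorem 2.7]{BRR} proved that an onto, anonymous, non-manipulable binary social choice function is given by exactly one up and down sequence of quotas. They deduced that there are $2^{n+1}$ functions, the two constants included. In \cite{BRR2} they also described the anonymous functions that take two values within a larger set of alternatives.

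Much less is known with three or more outcomes. Single-plateaued preferences were studied in \cite{M84}, \cite{Be} and \cite{BM}, but Lederer \cite{L} notes that a closed form for the non-manipulable rules on weakly single-peaked preferences is still lacking. Even without indifference, enlarging the single-peaked domain can create rules that use more than the peaks, in a way that depends on the enlargement (Chatterji and Zeng \cite{CZ}).

\bigskip
Here we remove the restriction to two alternatives from the theorem of \cite{BRR}. Our only requirement is that the single-peaked linear orderings of some tree be admissible. Any other preferences may be admissible too. This covers at once the binary domain, the single-peaked domain with abstention, the single-plateaued and weakly single-peaked domains, and the universal domain.

The representation works as follows. The voters whose preferences are not linear and single-peaked determine a quota on each edge of the tree. The remaining voters then decide, by their peaks alone, according to these quotas. Two families of inequalities say exactly how the quotas may react to one more voter of the first kind. We call the resulting rules {\bf proper quota table methods}. Every anonymous, non-manipulable function is one of them, in exactly one way (Theorems \ref{main} and \ref{ranges}). The key fact is that, under anonymity, no report of a voter can disconnect the set of outcomes left open to the others.

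\bigskip
Section \ref{results} states the results and Section \ref{proofs} proves them. Section \ref{comparison} recovers the theorem of \cite{BRR} and compares our representation with earlier ones.

\section{Results}\label{results}

Let $V$ be a society of $n\ge1$ voters, $A$ a set of alternatives, and $\cD$ a nonempty set of weak orderings of $A$. A social choice function (scf) is a map $\phi:\cD^V\to A$.

\begin{defin}
A scf $\phi$ is {\bf anonymous} if permuting the voters never changes its value. It is {\bf non-manipulable} if $\phi(P)\succsim_{P_v}\phi(W,P_{-v})$ for all $P\in\cD^V$, $v\in V$ and $W\in\cD$.
\end{defin}

Let $T$ be a tree whose vertex set is a finite nonempty set $R\subseteq A$, and write $[x,z]$ for the path from $x$ to $z$. A linear ordering of $R$ is {\bf single-peaked} on $T$ if it decreases along every path starting from its top, or peak. Equivalently, every vertex other than the peak is adjacent to a better one.

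\begin{defin}
A preference $W\in\cD$ is {\bf regular} if its restriction to $R$ is a linear ordering single-peaked on $T$. Otherwise it is {\bf irregular}. The domain $\cD$ is {\bf $T$-rich} if every linear ordering single-peaked on $T$ is the restriction of a member of $\cD$.
\end{defin}

Peaks are always taken within $R$. For adjacent vertices $x,y$, let $R_{xy}$ be the set of vertices on the side of $x$ when the edge $xy$ is deleted. For a list $p\in R^s$ of peaks, let $c_{xy}(p)$ be the number of its entries in $R_{xy}$.

\begin{defin}
A {\bf quota system of order $s\ge0$} is a family $k=(k_{xy})$ of nonnegative integers, indexed by the ordered pairs of adjacent vertices, such that
\begin{itemize}
\item[(Q1)] $k_{xy}+k_{yx}=s+1$;
\item[(Q2)] $k_{xy}\ge k_{yz}$ whenever $x$ and $z$ are distinct neighbours of $y$.
\end{itemize}
Given $p\in R^s$, we say that $x$ {\bf beats} its neighbour $y$ if $c_{xy}(p)\ge k_{xy}$.
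\end{defin}

Exactly one vertex is unbeaten (Lemma \ref{sink}), and we denote it by $\mu_k(p)$. The range of $\mu_k$ is
$$\ran(k)=\{x\in R:\ k_{yx}\ge1\text{ for every neighbour $y$ of }x\}.$$

For a multiset $M$ of preferences, $|M|$ is its size and $M+W$ is obtained by adding one copy of $W$. For a profile $P$, let $M(P)$ be the multiset of its irregular preferences, and $p(P)$ the list of the peaks of its regular ones. For distinct $x,z\in R$, we write $x^+$ for the neighbour of $x$ on $[x,z]$, and $z^-$ for the neighbour of $z$ on $[x,z]$.

\begin{defin}\label{table}
A {\bf quota table} $\bk$ assigns a quota system $k(M)$ of order $n-|M|$ to every multiset $M$ of at most $n$ irregular preferences. The corresponding {\bf quota table method} is
$$\phi_{\bk}(P)=\mu_{k(M(P))}\big(p(P)\big).$$
The table is {\bf proper} if the following hold for all $M$ with $|M|<n$ and all irregular $W$:
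\begin{itemize}
\item[(P0)] all the entries of $k(\emptyset)$ are positive;
\item[(P1)] $k_{xy}(M+W)\le k_{xy}(M)$ for all adjacent $x,y$;
\item[(P2)] $k_{xx^+}(M+W)\ge k_{z^-z}(M)$ whenever $x\in\ran(k(M+W))$, $z\in R$ and $z\succ_W x$.
\end{itemize}
\end{defin}

\begin{oss}
{\rm Condition (P0) says that all of $R$ is attained. By (Q1), condition (P1) says that on each edge exactly one of the two quotas drops by one. So a voter reporting $W$ is counted on each edge as a vote for one endpoint. Condition (P2) prevents her from being counted against her interest along a path on which she is pivotal.}
\end{oss}

We can now state the main theorem.

\begin{theo}\label{main}
Let $\cD$ be $T$-rich. A scf $\phi$ is anonymous, non-manipulable and has range $R$ if and only if $\phi=\phi_{\bk}$ for a proper quota table $\bk$ on $T$. The table is unique.
\end{theo}

The range need not be known in advance. Let $\Gamma$ be a tree on all of $A$. For nonempty $R\subseteq A$, let $\Gamma_R$ be the graph on $R$ that joins two points when the path between them in $\Gamma$ has no other point of $R$. If $\Gamma$ is a line, every $\Gamma_R$ is a line.

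\begin{theo}\label{ranges}
Let $A$ be finite and $n\ge2$. Let $\cD$ be any set of weak orderings that contains the linear orderings single-peaked on $\Gamma$. Then $(R,\bk)\mapsto\phi_{\bk}$ is a bijection from the pairs such that $\Gamma_R$ is a tree and $\bk$ is a proper quota table on $\Gamma_R$, onto the set of all anonymous, non-manipulable scfs.
\end{theo}

On a line, a preference is {\bf weakly single-peaked} if $y\succsim x$ or $y\succsim z$ whenever $x<y<z$. Plateaus, ties across the peak and flat stretches below the peak are all allowed. For such preferences, properness has a simple form. We write $\med$ for the middle entry of a list of odd length.

\begin{corol}\label{line}
Let $T$ be a line, let $\cD$ be $T$-rich, and let all the members of $\cD$ be weakly single-peaked on $R$. The anonymous, non-manipulable scfs with range $R$ are exactly the functions
$$\phi(P)=\med\big(p(P),\alpha(M(P))\big),$$
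where the vectors $\alpha(M)=(\alpha_0(M)\le\dots\le\alpha_{n-|M|}(M))$ have entries in $R$ and satisfy:
\begin{enumerate}
\item $\alpha_0(\emptyset)=\min R$ and $\alpha_n(\emptyset)=\max R$;
\item $\alpha_j(M+W)$ is a $W$-best point of $[\alpha_j(M),\alpha_{j+1}(M)]$, for every irregular $W$, every $M$ with $|M|<n$, and $0\le j<n-|M|$.
\end{enumerate}
The vectors $\alpha(M)$ are uniquely determined by $\phi$.
\end{corol}

\begin{ex}
{\rm Let $A=R=\{1,2,3\}$ and $n=3$. Suppose that the only irregular preference is complete indifference, which we call {\bf abstention}. Condition 2 then says that successive rows of phantoms interlace, as in
$$\begin{array}{ccccccc}
1&&1&&3&&3\\
&1&&2&&3&\\
&&1&&3&&\\
&&&2&&&
\end{array}$$
The rows correspond to $0,1,2,3$ abstentions. This rule selects the median of the declared peaks, adding a vote for $2$ when their number is even.}
\end{ex}

Uniqueness allows us to count. Put
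$$S(r)=\prod_{1\le i\le j\le n+1}\frac{r+i+j-2}{i+j-1},\qquad\text{so that}\quad S(0)=0,\quad S(1)=1,\quad S(2)=2^{n+1}.$$

\begin{corol}\label{abstention}
Let $n\ge2$, and let $\cD$ consist of abstention and of the single-peaked linear orderings of a line with $m\ge2$ points. The number of anonymous, non-manipulable scfs is
$$m+\sum_{r=2}^m\binom mr\big(S(r)-2S(r-1)+S(r-2)\big).$$
Exactly $S(m)$ of them have an interval as their range.
\end{corol}

For the universal domain we need one more notion. A {\bf height function} on a subset of $\mathbb Z^t$ is an integer valued function that changes by exactly $1$ between adjacent points. Write $|i|$ for the sum of the coordinates of $i$, and let $\Delta=\{i\in\mathbb Z_{\ge0}^t:|i|\le n+1\}$. Let $H_t(n)$ be the number of height functions on $\Delta$ that vanish where $|i|=n+1$. Let $\kappa_L$ be the number of height functions on $\{0,\dots,L-1\}^t$ that vanish at the origin.

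\begin{theo}\label{universal}
Let $n\ge2$, let $\cD$ consist of all weak orderings of $m\ge2$ alternatives, and let $t$ be the number of weak orderings of $m-1$ objects. The number of anonymous, non-manipulable scfs is
$$m+\binom m2\big(H_t(n)-2\big).$$
The limit $\eta_t=\lim_{L}L^{-t}\log\kappa_L$ exists and lies in $[\frac12\log2,\log2]$, and
$$\log H_t(n)=(\eta_t+o(1))\,\frac{n^t}{t!}\qquad(n\to\infty).$$
\end{theo}

By the classical correspondence between height functions and colourings, $\eta_t$ is the entropy per site of the proper three-colourings of $\mathbb Z^t$. For $m=2,3,4$ we have $t=1,3,13$. Clearly $H_1(n)=2^{n+1}$. We have no closed formula for $H_t(n)$ when $t\ge2$.

\begin{oss}
{\rm In Theorem \ref{main}, regular voters matter only through their peaks. This fails if one drops anonymity or the finiteness of $V$, or replaces the tree by a square. All three examples below are onto and non-manipulable. In the first two, $\cD$ is the domain of Corollary \ref{abstention} with $m=3$.
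\begin{enumerate}
\item Take two voters. The first dictates unless she abstains. If she abstains, the second chooses between $1$ and $3$, with default $1$. When the second has peak $2$, her next choice matters.
\item Take infinitely many voters. If infinitely many do not abstain, select the smallest alternative that is the peak of infinitely many. Otherwise decide between $1$ and $3$ by majority, with ties going to $1$. This rule is anonymous, and again second choices matter.
\item Take two voters and $A=\{0,1\}^2$, with abstention and the separable linear orderings. If neither abstains, select the coordinatewise maximum of the peaks. If one abstains, select the other's best point in $\{01,10,11\}$. If both abstain, select $11$. Against a peak $p$ the attainable points are those $\ge p$, and against abstention they are $01,10,11$. In both cases the truth yields the best one. The rule is anonymous, but the second choice of a voter with peak $00$ matters.
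\end{enumerate}}
\end{oss}

\section{Proofs}\label{proofs}

\subsection{Quota systems}

\begin{lem}\label{sink}
For a quota system $k$ of order $s$ and $p\in R^s$, exactly one vertex $\mu_k(p)$ is unbeaten. For all adjacent $x,y$,
\begin{equation}\label{side}
\mu_k(p)\in R_{xy}\iff c_{xy}(p)\ge k_{xy}.
\end{equation}
The range of $\mu_k$ is $\ran(k)$.
\end{lem}

\dimo
Since $c_{xy}(p)+c_{yx}(p)=s$, by (Q1) exactly one endpoint of each edge beats the other. Suppose that $x$ beats $y$, and let $z\ne x$ be a neighbour of $y$. Then $R_{xy}\subseteq R_{yz}$, so $y$ beats $z$ by (Q2).

If we move repeatedly from a vertex to a neighbour that beats it, we never retrace an edge. Hence we stop at an unbeaten vertex $w$. This vertex beats all its neighbours. By the previous paragraph, every edge is then won by the endpoint nearer to $w$. This gives uniqueness and (\ref{side}).

If $x$ is unbeaten, then $k_{yx}>c_{yx}(p)\ge0$ for every neighbour $y$. Conversely, if $x\in\ran(k)$, then $\mu_k(x,\dots,x)=x$.
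\eproof

The next lemma explains (P1) and (P2). For $k$ of order $s\ge1$ and $p\in R^{s-1}$, put $O_k(p)=\{\mu_k(p,u):u\in R\}$.

\begin{lem}\label{two}
Let $k$ and $k'$ be quota systems of orders $s$ and $s-1$.
\begin{itemize}
\item[(a)] We have $\mu_{k'}(p)\in O_k(p)$ for all $p\in R^{s-1}$ if and only if $k'\le k$ entrywise.
\item[(b)] Let $k'\le k$ and $x\ne z$. There is $p$ with $\mu_{k'}(p)=x$ and $z\in O_k(p)$ if and only if $x\in\ran(k')$ and $k'_{xx^+}<k_{z^-z}$.
\end{itemize}
\end{lem}

\dimo
(a) Let $k'\le k$ and $x=\mu_{k'}(p)$. Every neighbour $y$ of $x$ has $c_{yx}(p,x)=c_{yx}(p)<k'_{yx}\le k_{yx}$. Hence $\mu_k(p,x)=x$.

Conversely, suppose that $k_{xy}<k'_{xy}$, so that $k_{xy}\le s-1$. Let $p$ have $k_{xy}$ entries equal to $x$ and the others equal to $y$. By (\ref{side}), $O_k(p)\subseteq R_{xy}$ while $\mu_{k'}(p)\notin R_{xy}$.

(b) Let $\mu_{k'}(p)=x$ and $\mu_k(p,u)=z$. Then $x\in\ran(k')$. Since $R_{xx^+}\subseteq R_{z^-z}$,
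$$k'_{xx^+}\le c_{xx^+}(p)\le c_{z^-z}(p,u)<k_{z^-z}.$$

Conversely, assume the two conditions and put $j=k'_{xx^+}$. From $k'_{x^+x}\ge1$ we get $j\le s-1$. Let $p$ have $j$ entries equal to $x$ and $s-1-j$ equal to $z$. Under $k'$, the vertex $x$ beats $x^+$, and any other neighbour $u$ of $x$ has $c_{ux}(p)=0<k'_{ux}$. So $\mu_{k'}(p)=x$.

Under $k$, at $(p,z)$, we have $c_{z^-z}(p,z)=j<k_{z^-z}$. Any other neighbour $u$ of $z$ has $c_{uz}(p,z)=0$, whereas (Q2), applied along the path from $u$ to $x$, gives $k_{uz}\ge k_{x^+x}\ge k'_{x^+x}\ge1$. So $\mu_k(p,z)=z$.
\eproof

\subsection{Attainable sets are connected}

In this subsection $\cD$ is $T$-rich, and $\phi$ is anonymous and non-manipulable with range $R$. For $x,z\in R$, fix a regular preference $U_{xz}$ whose restriction to $R$ begins with the vertices of $[x,z]$, in order from $x$ to $z$. Thus, for $o\in R$,
\begin{equation}\label{path}
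o\succsim_{U_{xz}}z\iff o\in[x,z].
\end{equation}

Let $M$ be a multiset of at most $n$ members of $\cD$, regular or not. Fixing $|M|$ reports to be those in $M$ gives an anonymous, non-manipulable function $\phi^M$ of the other $n-|M|$ reports. Let $O(M)$ be its range. Note that $O(M+W)\subseteq O(M)$. We use the following standard fact:
\begin{equation}\label{best}
\phi^M(W,\dots,W)\text{ is a $W$-best point of }O(M).
\end{equation}
Indeed, start from any profile and replace the reports by $W$ one at a time. By non-manipulability, no step makes the outcome worse according to $W$.

\begin{lem}\label{fill}
Let $|M|<n$, $X=U_{xz}$ and $w\in[x,z]$. If $[x,w]\subseteq O(M)$ and $w\in O(M+X)$, then $[x,w]\subseteq O(M+X)$.
\end{lem}

\dimo
Take $u\in[x,w]$, and put $U=U_{uw}$ and $o=\phi^{M+X}(U,\dots,U)$. By (\ref{best}) and (\ref{path}), $o\in[u,w]$. By (\ref{best}) again, $\phi^M(U,\dots,U)=u$. So the voter reporting $X$ could obtain $u$ by reporting $U$, and therefore $o\succsim_X u$. As $X$ decreases strictly from $u$ to $w$, we get $o=u$.
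\eproof

The whole argument rests on the following lemma. Observe that it assumes nothing about the preferences in $M$.

\begin{lem}\label{connected}
Every set $O(M)$ is connected in $T$.
\end{lem}

\dimo
We argue by induction on $|M|$, starting from $O(\emptyset)=R$. Suppose that $O(M)$ is connected and that $O=O(M+W)$ is not. Choose $x,z$ in different components of $O$, as close as possible. Then $[x,z]\cap O=\{x,z\}$, and $[x,z]$ has an interior vertex $y$. Moreover $[x,z]\subseteq O(M)$. Put $X=U_{xz}$ and $Z=U_{zx}$.

\medskip
{\sc Step 1: reduction to two voters.} Since $O$ has at least two points, $\phi^{M+W}$ has at least one argument. By (\ref{best}), its value is $x$ when all report $X$, and $z$ when all report $Z$. Change the reports from $X$ to $Z$ one at a time, and consider the first change that moves the outcome away from $x$. The new outcome is at least as good as $x$ according to $Z$. By (\ref{path}) it lies in $[x,z]\cap O$, so it is $z$.

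Hence there is a multiset $N$ of size $n-2$, obtained from $M$ by adding copies of $X$ and $Z$, such that the two-voter function $\gamma=\phi^N$ satisfies
$$\gamma(X,W)=x,\qquad\gamma(Z,W)=z.$$
In particular, $x$ and $z$ remain attainable at every stage on the way from $M$ to $N$. Apply Lemma \ref{fill} to each added copy of $X$ (with $w=z$), and symmetrically to each added copy of $Z$. We obtain $[x,z]\subseteq O(N)$.

\medskip
{\sc Step 2: a manipulation.} By anonymity we may put $w=\gamma(X,Z)=\gamma(Z,X)$. At $(X,Z)$ the second voter can obtain $x$ by reporting $W$. So $w\in[x,z]$, by (\ref{path}). The roles of $x$ and $z$ are symmetric, so we may assume that $y\in[x,w]$.

Lemma \ref{fill} gives $y\in O(N+X)$. With $Y=U_{yx}$, it follows from (\ref{best}) that
$$\gamma(Y,X)=y.$$
On the other hand, $\gamma(Y,W)\succsim_Y\gamma(X,W)=x$. Hence $\gamma(Y,W)\in[y,x]\cap O$, that is,
$$\gamma(Y,W)=x.$$
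Since $x\succ_X y$, the second voter manipulates $(Y,X)$ by reporting $W$. This is a contradiction.
\eproof

\begin{lem}\label{quota}
For every $M$ there is a unique quota system $k$ of order $s=n-|M|$ such that $\phi^M(P)=\mu_k(p(P))$ whenever all the preferences in $P$ are regular.
\end{lem}

\dimo
Fix adjacent vertices $x,y$, and fix all the reports but one. The set $O$ of outcomes attainable by the last voter is connected, by Lemma \ref{connected}. If she reports a regular preference with peak $u$, she obtains her best point of $O$. This is the vertex of $O$ nearest to $u$. If $O$ lies on one side of the edge $xy$, the side of the outcome does not depend on her report. Otherwise $x,y\in O$, and the outcome is on the same side as $u$.

Thus, for regular $P$, the event $\phi^M(P)\in R_{xy}$ depends only on the set of voters with peaks in $R_{xy}$, and it persists when this set grows. By anonymity, there is a unique $k_{xy}\in\{0,\dots,s+1\}$ such that
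$$\phi^M(P)\in R_{xy}\iff c_{xy}(p(P))\ge k_{xy}.$$
The events for $xy$ and $yx$ are complementary, which gives (Q1).

To check (Q2), let $z\ne x$ be a neighbour of $y$. We may assume $k_{xy}\le s$. Place $k_{xy}$ peaks at $x$ and the others at $z$. The outcome is in $R_{xy}\subseteq R_{yz}$, so $k_{xy}\ge k_{yz}$.

By (\ref{side}), $\phi^M(P)$ and $\mu_k(p(P))$ lie on the same side of every edge, so they coincide. Uniqueness also follows from (\ref{side}).
\eproof

\subsection{Anonymous, non-manipulable scfs are proper quota table methods}

\noindent{\sc proof} {\bf of Theorem \ref{main}}:
Let $\phi$ be anonymous and non-manipulable, with range $R$. Apply Lemma \ref{quota} to each multiset of irregular preferences. This gives a unique table $\bk$ with $\phi=\phi_{\bk}$. By (\ref{best}), every $x\in R$ is selected when all report $U_{xx}$. So $\ran(k(\emptyset))=R$, which is (P0).

Now fix $M$ and an irregular $W$, and put $k=k(M)$ and $k'=k(M+W)$. Consider a voter who faces the irregular reports $M$ and regular reports with peaks $p$. By reporting $W$ she obtains $x=\mu_{k'}(p)$. By regular reports she obtains exactly the points of $O_k(p)$. The report $U_{xx}$ must also give her $x$, so $x\in O_k(p)$. As $p$ is arbitrary, Lemma \ref{two}(a) gives (P1). Non-manipulability requires $x\succsim_W z$ for all $z\in O_k(p)$, and Lemma \ref{two}(b) then gives (P2).

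\medskip
Conversely, let $\bk$ be proper. Then $\phi_{\bk}$ is anonymous, and its range is $R$ by (P0). Fix a voter. Let $M$ be the multiset of the irregular reports of the others, $p$ the list of their regular peaks, and $k=k(M)$. By (P1) and Lemma \ref{two}(a), each of her reports gives an outcome in $O_k(p)$. Let $x$ be the outcome when she is truthful, and let $z\in O_k(p)$ be different from $x$.

If her preference $W$ is irregular, Lemma \ref{two}(b) gives $x\in\ran(k(M+W))$ and $k_{xx^+}(M+W)<k_{z^-z}(M)$. By (P2), $x\succsim_W z$.

If her preference is regular with peak $u$, write $z=\mu_k(p,u')$. By (\ref{side}),
$$c_{xx^+}(p,u)\ge k_{xx^+}>c_{xx^+}(p,u').$$
Hence $u\in R_{xx^+}$. So $x\in[u,z]$, and she prefers $x$ to $z$.
\eproof

To identify the possible ranges we use the Gibbard--Satterthwaite Theorem in the following form. On the domain of all linear orderings of three alternatives, an onto, non-manipulable scf always selects the top alternative of one fixed voter.

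\begin{lem}\label{triangle}
Let $n\ge2$, and let $\phi$ be anonymous and non-manipulable with range $R$. There is no three-element set $B\subseteq R$ such that each linear ordering of $B$ is induced by a member of $\cD$ that ranks all of $B$ strictly above $R\setminus B$.
\end{lem}

\dimo
Suppose there is such a set. Choose one such preference for each of the six orderings, and restrict $\phi$ to these. By (\ref{best}), whose proof does not use richness, a unanimous profile yields its top point in $B$.

Suppose some profile has its outcome outside $B$. Changing one report cannot bring the outcome into $B$, since that would be a manipulation. Yet finitely many changes lead to a unanimous profile. So the restriction has range exactly $B$. It is therefore dictatorial, which contradicts anonymity.
\eproof

\noindent{\sc proof} {\bf of Theorem \ref{ranges}}:
Let $R$ be the range of an anonymous, non-manipulable scf. Suppose that a component $C$ of $\Gamma\setminus R$ is adjacent to three points of $R$. A single-peaked ordering of $\Gamma$ can list $C$ first and then these three points in any order. This contradicts Lemma \ref{triangle}. Hence each component has one or two neighbours in $R$. Contracting each component into one of its neighbours turns $\Gamma$ into $\Gamma_R$. So $\Gamma_R$ is a tree.

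By Theorem \ref{main}, it remains to show that $\cD$ is $\Gamma_R$-rich whenever $\Gamma_R$ is a tree. List $R$ according to an ordering single-peaked on $\Gamma_R$. Each entry after the first is joined to an earlier one by a path of $\Gamma$ whose interior avoids $R$. Just before that entry, insert the interior vertices of the path that are not yet listed, in order starting from the earlier end. Finally, append the remaining vertices so that each is adjacent to an earlier one. The resulting ordering is single-peaked on $\Gamma$ and has the given restriction.
\eproof

\subsection{Lines and phantom voters}

\noindent{\sc proof} {\bf of Corollary \ref{line}}:
Identify $R$ with $\{1,\dots,r\}$. Quota systems $k$ of order $s$ correspond bijectively to vectors $\alpha_0\le\dots\le\alpha_s$ in $R$, through
$$k_{x,x+1}=\#\{j:\alpha_j>x\},\qquad k_{x+1,x}=\#\{j:\alpha_j\le x\}.$$
We have $\med(p,\alpha)\le x$ if and only if $c_{x,x+1}(p)+k_{x+1,x}\ge s+1$, that is, $c_{x,x+1}(p)\ge k_{x,x+1}$. So $\mu_k(p)=\med(p,\alpha)$. Also $\ran(k)=[\alpha_0,\alpha_s]$, so (P0) is condition 1.

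Let $\alpha$ correspond to $k=k(M)$, and $\beta$ to $k'=k(M+W)$. Then (P1) says that $\alpha_j\le\beta_j\le\alpha_{j+1}$ for $0\le j<s$. Assume this, and let $x\in[\beta_0,\beta_{s-1}]$ and $z>x$. If $j$ is the largest index with $\beta_j\le x$, then $k'_{x,x+1}=s-1-j$. So $k'_{x,x+1}<k_{z-1,z}$ holds exactly when $\alpha_{j+1}\ge z$. The case $z<x$ is symmetric. Therefore (P2) says that $x\succsim_W z$ whenever $x\in[\beta_0,\beta_{s-1}]$ and, for some $j$,
$$\beta_j\le x<z\le\alpha_{j+1}\qquad\text{or}\qquad\alpha_j\le z<x\le\beta_j.$$
Taking $x=\beta_j$ gives condition 2. Conversely, assume condition 2. In either displayed case, $\beta_j\succsim_W z$ and $x$ lies between $\beta_j$ and $z$. Weak single-peakedness gives $x\succsim_W z$.
\eproof

\noindent{\sc proof} {\bf of Corollary \ref{abstention}}:
By Theorem \ref{ranges}, we can count separately for each nonempty $R$. The singletons give the $m$ constants. If $|R|=r\ge2$, the only irregular preference is abstention. By Corollary \ref{line}, the scfs with range $R$ correspond to the triangular arrays with entries in $R$ whose rows, of lengths $n+1,n,\dots,1$, interlace, and whose first row contains both ends of $R$.

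Without the last requirement, these are the Gelfand--Tsetlin patterns with $n+1$ rows and entries in $\{0,\dots,r-1\}$. Equivalently, they are the semistandard tableaux with at most $r-1$ columns and entries at most $n+1$. Their number is $S(r)$, by the Bender--Knuth formula, proved by Gordon \cite{Go}. By inclusion and exclusion, $S(r)-2S(r-1)+S(r-2)$ of them contain both ends in the first row.

Finally, an array with entries in $\{1,\dots,m\}$ corresponds to exactly one interval $R$, namely the one spanned by its first row. So $S(m)$ functions have an interval as their range.
\eproof

\subsection{Counting on the universal domain}

\noindent{\sc proof} {\bf of Theorem \ref{universal}}:
By Lemma \ref{triangle}, every range has at most two points. Let $R=\{a,b\}$. The irregular preferences are the $t$ orderings with $a\sim b$, so (P2) is vacuous. A multiset of them is a vector $i\in\mathbb Z_{\ge0}^t$. Put $d(i)=n+1-|i|$. Define $h(i)=k_{ab}(i)-k_{ba}(i)$ if $|i|\le n$, and $h(i)=0$ if $|i|=n+1$.

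By (Q1) and (P1), $h$ is a height function on $\Delta$. Conversely, a height function that vanishes where $d=0$ satisfies $|h|\le d$ and $h\equiv d\pmod2$. Then $k_{ab}=(d+h)/2$ and $k_{ba}=(d-h)/2$ form a table satisfying (P1). Condition (P0) excludes only $h=d$ and $h=-d$. The counting formula now follows from Theorem \ref{main}.

For the asymptotics, put $a_n=t!\,n^{-t}\log H_t(n)$ and fix $L$.

\medskip
{\sc Upper bound.} Partition $\mathbb Z^t$ into translates of $\{0,\dots,L-1\}^t$. The set $\Delta$ contains $(1+o(1))n^t/(t!L^t)$ of these boxes, and has $O(n^{t-1})$ other points. Take a spanning tree of each box and extend their union to a spanning tree of $\Delta$. The increments along this tree determine $h$. There are at most $\kappa_L$ possibilities within each box, and two for each further edge. Hence
$$\limsup_n a_n\le L^{-t}\log(2\kappa_L).$$

{\sc Lower bound.} We use a reflection argument of a kind familiar for graph homomorphisms (see, for instance, \cite{CM}). Let $B=\{0,\dots,L\}^t$. A height function on $B$ that vanishes at the origin has values in $[-tL,tL]$. The boundary of $B$ has at most $2t(L+1)^{t-1}$ points. So there is a family $F$ of such functions, all equal on the boundary, with
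$$\log|F|\ge\log\kappa_{L+1}-2t(L+1)^{t-1}\log(2tL+1).$$

Let $\rho:\mathbb Z^t\to B$ replace each coordinate by its distance from $2L\mathbb Z$. It preserves adjacency and parity, and it maps each box $Lv+B$, for $v\in\mathbb Z^t$, bijectively onto $B$. Choose $f_v\in F$ freely for each box, and put $g=f_v\circ\rho+\varepsilon$ on that box. Here $\varepsilon\in\{0,1\}$ has the parity of $n+1$. Distinct boxes meet only at boundary points, and every edge lies in a box. So $g$ is a well defined height function, with $|g|\le tL+1$ and $g\equiv d\pmod2$.

On $\Delta$, put $h=\max(-d,\min(g,d))$. Between adjacent points, $h$ changes by at most $1$ and changes parity. So $h$ is a height function. It vanishes where $d=0$, and it equals $g$ where $d\ge tL+1$. The latter region contains $(1+o(1))n^t/(t!L^t)$ boxes, on each of which $h$ determines $f_v$. Hence
$$\liminf_n a_n\ge L^{-t}\log|F|.$$

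Letting $L\to\infty$ in the two bounds, we obtain
$$\limsup_n a_n\le\liminf_L L^{-t}\log\kappa_L\le\limsup_L L^{-t}\log\kappa_L\le\liminf_n a_n.$$
So both limits exist and are equal. Finally, $2^{\lfloor L^t/2\rfloor}\le\kappa_L\le2^{L^t}$. The first inequality comes from the functions equal to $0$ at even points and $\pm1$ at odd points. The second comes from the increments along a spanning tree.
\eproof

\section{Comparison with earlier representations}\label{comparison}

{\bf Two alternatives.} In \cite{BRR}, a sequence $(k_0,\dots,k_r)$ of quotas is read in order. The first $k_i$ such that at least $k_i$ voters prefer $a$, or at least $n+1-k_i$ prefer $b$, decides accordingly. In a proper sequence, $k_0,\dots,k_{r-1}$ lie in $\{1,\dots,n\}$ and $k_r\in\{0,n+1\}$. The terms after $k_0$ are alternately new strict maxima and new strict minima, starting with either. We show that Theorem \ref{main}, for $A=\{a,b\}$, gives the existence and uniqueness of such a sequence for every onto function. This is \cite[Theorem 2.7]{BRR}.

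Let $q_j$ be the quota $k_{ab}$ when $j$ voters are indifferent, and put $q_{n+1}=0$. Properness of the table means that $1\le q_0\le n$ and $q_j-q_{j+1}\in\{0,1\}$. So the integer intervals $J_j=[q_j,q_j+j]$ grow from $\{q_0\}$ to $[0,n+1]$, gaining one point at one end at each step. Record $q_0$, and then the endpoint reached by each maximal run of steps on the same side. Stop upon recording $0$ or $n+1$, after which the remaining steps are forced. This is a bijection between proper tables and proper sequences.

It preserves the scf. Suppose that $e$ voters prefer $a$ and $j$ are indifferent. The quotas that do not decide are the $j$ integers $e+1,\dots,e+j$. Since $J_j$ has $j+1$ points, there is a first $i\le j$ such that $J_i$ contains a deciding quota. The first recorded quota that decides lies on the same side as this one. If that is the low side, the sequence selects $a$, and $q_j\le q_i\le e$. If it is the high side, the sequence selects $b$, and $q_j+j\ge q_i+i>e+j$, so $q_j>e$. In both cases the table makes the same choice.

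The same argument applies to each edge of any tree, when abstention is the only irregular preference. Every edge is then decided by its own unique proper sequence in the sense of \cite{BRR}. In this special form our table is close to the list of quotas in \cite{LP}, and to the staircase in \cite{BRR1}.

\bigskip
\noindent{\bf Two values among many alternatives.} When $|R|=2$, Theorem \ref{main} describes the functions already characterized by antichains in \cite[Section 4]{BRR2}. What is added in this case is the count in Theorem \ref{universal}. It shows that passing from sequences to tables is unavoidable. A list of $O(n)$ quotas can describe only $\exp(O(n\log n))$ functions, whereas for $m\ge3$ there are $\exp(\Theta(n^t))$ with $t\ge3$. A table on one edge can be specified by $\binom{n+t}{t}$ binary choices, and any encoding needs asymptotically at least half as many.

\bigskip
\noindent{\bf Medians and trees.} If there are no irregular preferences, a table is a single quota system. We then recover the known anonymous rules of \cite{M80}, \cite{SV} and \cite{NP}; condition (Q2) is the intersection property of \cite{NP} on a tree. Arguments with attainable sets are classical, and their connectedness is familiar when all preferences are single-peaked (see \cite{BJ}). The new point in Lemma \ref{connected} is that anonymity preserves it, whatever preferences are added to the domain.

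Moulin \cite{M84} obtains median-type rules for plateaus from independence axioms. Lederer \cite{L} obtains rules depending on the top intervals from robustness and reinforcement. Conditions linking the phantoms of different electorates appear in the study of participation for rules that use only peaks or grades (\cite{JLPV}, \cite{LV}), and we do not claim that idea. On the single-peaked domain with abstention, De, Panda and Pramanik \cite{DPP} characterize the target rules with a default.

Corollary \ref{line} assumes only anonymity and non-manipulability. For anonymous rules and finitely many alternatives, it supplies the closed form whose absence is noted in \cite{L}. We do not treat non-anonymous rules or infinite ranges.

\end{document}
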